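\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\f}{\mathcal F}
\newcommand{\cl}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\bD}{\mathbf D}
\DeclareMathOperator{\syl}{Syl}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\POmega}{P\Omega}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\arraystretch}{1.3}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
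\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{no}[theo]{Notation}
\newtheorem{hypth}[theo]{Hypotheses}

\begin{document}
\title[Rigid automorphisms and subgroups of rank one]{Rigid automorphisms of linking systems of Lie type by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automorphism of the centric linking system of a finite group is called rigid when it is the identity on the Sylow subgroup. Villareal proved that, at the prime 2, the quasisimple groups of Lie type in odd characteristic give only two families of linking systems with a noninner rigid automorphism. We give a short direct proof. One argument, the same for all root systems, reduces the problem to subgroups of rank one and shows that those of type $\SL_2$ contribute nothing. It then remains to count four-groups in $\PSL_2(q)$ and $\SU_3(q)$. The proof uses neither tameness nor the previously known case of the universal groups, which it reproves.
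\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, $G$ a finite group, and $S\in\syl_p(G)$. The fusion system $\f=\f_S(G)$ records the maps between subgroups of $S$ that come from conjugation in $G$. The centric linking system $\cl=\cl_S^c(G)$ also records, modulo $p'$-elements of centralizers, the elements that do the conjugating. Restriction to $S$ gives a homomorphism
\[
\mu_\cl\colon\out(\cl)\to\out(\f),
\]
whose kernel is the group of rigid automorphisms of $\cl$ modulo the inner ones.

This kernel is trivial for odd $p$, by work of Oliver \cite{Oli13} and of Glauberman and Lynd \cite{GL16}. For $p=2$ it is elementary abelian \cite{GL21} but can be nontrivial, as it is for $\PSL_2(9)$ (see \cite[Section 7]{BLO03}). It is trivial for the universal groups of Lie type in odd characteristic, by Oliver's appendix to \cite{BMO19}. Building on this, Villareal \cite[Theorem 1.1]{Vil25} obtained the following theorem, which he applied to a question of Oliver \cite[Question 7.9]{AO16}. Our purpose is to give it a simpler proof.

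\begin{theo}[Main Result]\label{theo: main}
Let $\f$ and $\cl$ be the fusion system and centric linking system at the prime $2$ of a finite quasisimple group of Lie type in odd characteristic. Then $\cl$ has a noninner rigid automorphism exactly when $\f$ is isomorphic to the $2$-fusion system of
\begin{enumerate}
\item $\PSL_2(q)$ for some $q\equiv1\pmod 8$, or
\item $\POmega_{2n}^-(q)$ for some $n\geq3$ and $q\equiv1\pmod 4$.
\end{enumerate}
In these cases $\ker(\mu_\cl)$ has order $2$.
\end{theo}

The proof in \cite{Vil25} turns the problem into one about $\out(G)$. For this it needs Theorem B of the memoir \cite{BMO19}, which supplies both tameness and the universal case. It also needs the theorem of Glauberman and Lynd on the kernel of $\out(G)\to\out(\cl)$ \cite{GL21}, and results on tameness of central extensions \cite{BMOR23}. The diagonal, field, and graph automorphisms are then examined, with a separate lattice calculation for each type of root system.

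We use none of these steps. Beyond the formal properties of linking systems and textbook facts on finite and reductive groups, we quote two theorems: the change-of-field theorem of \cite{BMO12} and the $Z^*$-theorem. Both are used in \cite{Vil25} as well. Here they serve only to normalize the field, as the statement of Theorem \ref{theo: main} already does.

The plan is as follows. When $q\equiv1\pmod4$, the normalizer of a maximally split torus contains $S$, and a rigid automorphism can be adjusted to be trivial on that normalizer. It then assigns a ``difference'' in $Z(P)$ to any two maximally split tori normalized by a centric subgroup $P$. In Section \ref{sec: reduction} we take two tori with nontrivial difference and with as many 2-elements in common as possible, and show that they lie in a subgroup of rank one. In Section \ref{sec: kernel} we show that this subgroup is not of type $\SL_2$. That proves the theorem for every group except the orthogonal and unitary groups whose natural module has a nonzero anisotropic part $V_0$. For these we find that $|\ker(\mu_\cl)|=2^{\dim V_0-1}$.

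Several ingredients come from earlier work. Describing rigid automorphisms by cocycles is standard \cite{AKO11,AOV12}. Glauberman and Lynd \cite{GL21} also normalize a rigid automorphism on one local subgroup and then study an extremal subgroup where it is nontrivial. Lemma \ref{lem: critical}(c) is the strong embedding argument behind the Alperin--Goldschmidt fusion theorem, and the treatment of two abelian subgroups that follows it is modeled on the theory of tightly embedded subgroups \cite{Asc76}. The use of a reflection to produce the noninner automorphism is due to Villareal \cite[Section 5]{Vil25}.

\subsection*{Notation and terminology}
From now on $p=2$. Conjugation is on the left, so ${}^gx=gxg^{-1}$. If $P$ acts on a set $\X$, then $\X^P$ is the set of fixed points. We write $G\sim_2G^*$ when $G$ and $G^*$ have isomorphic 2-fusion systems, and $m_2$ for the 2-part of an integer $m$. A four-group is a noncyclic group of order 4. Algebraic groups are printed in boldface.

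\section{Background on linking systems and rigid automorphisms}

Let $G$ be a finite group and $S\in\syl_2(G)$. A 2-subgroup $P\leq G$ is \emph{centric} if $Z(P)\in\syl_2(C_G(P))$. In that case $C_G(P)=Z(P)\times O_{2'}(C_G(P))$, and every 2-subgroup $Q\geq P$ is centric with $Z(Q)\leq Z(P)$. The objects of $\cl=\cl_S^c(G)$ are the centric subgroups contained in $S$. The morphisms $P\to Q$ are the cosets
\[
[g]=g\,O_{2'}(C_G(P)),\qquad g\in G,\quad {}^gP\leq Q.
\]

An automorphism $\alpha$ of the linking system $\cl$ is \emph{rigid} if it fixes $[x]\colon S\to S$ for all $x\in S$. It then fixes every object and every morphism $[x]$ with $x\in S$, and it commutes with the projection $\cl\to\f$ \cite[Proposition 2.5]{GL21}. So for each $[g]\colon P\to Q$ there is a unique $u\in Z(P)$ such that
\begin{equation}\label{eq: u}
\alpha([g])=[gu].
\end{equation}
Since $\alpha$ fixes the inclusions $[1]$, the element $u$ does not change when $[g]$ is restricted to a smaller source or target.

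If $e$ is an element of some overgroup of $G$ which normalizes $G$ and centralizes $S$, then $c_e\colon[g]\mapsto[ege^{-1}]$ is a rigid automorphism. The \emph{inner} rigid automorphisms are the $c_z$ with $z\in Z(S)$, and $\ker(\mu_\cl)$ is the group of rigid automorphisms modulo these.

\begin{prop}[Proposition III.5.12 in \cite{AKO11}]\label{prop: invariant}
The group $\ker(\mu_\cl)$ is isomorphic to the first derived limit of the functor $P\mapsto Z(P)$ on the centric orbit category of $\f$. In particular, it depends only on the isomorphism type of $\f$.
\end{prop}

\begin{lem}\label{lem: normalize}
Let $A\leq S$ be abelian and centric, and suppose $S\leq N\leq N_G(A)$. Let $R$ be the group of rigid automorphisms that fix every morphism of the form $[n]$ with $n\in N$. Then
\[
\ker(\mu_\cl)\cong R/\{c_z\mid z\in C_A(N)\}.
\]
In particular, $\ker(\mu_\cl)=1$ if $S$ is abelian.
\end{lem}
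\begin{proof}
Let $\alpha$ be rigid. For $n\in N$, write $\alpha([n])=[u(n)n]$ in $\aut_\cl(A)$, where $u(n)\in A$. Then $u\colon N\to A$ is a 1-cocycle which is trivial on $S$. Restriction $H^1(N;A)\to H^1(S;A)$ is injective, so there is $z\in A$ with $u(n)=z\cdot{}^nz^{-1}$ for all $n$. As $u$ is trivial on $S$, we have $z\in Z(S)$.

Thus $c_z^{-1}\alpha$ fixes each $[n]\colon A\to A$. By the remark after \eqref{eq: u}, it fixes each $[n]\colon PA\to QA$, and hence each $[n]\colon P\to Q$. So $R$ maps onto $\ker(\mu_\cl)$. The same formula shows that, for $z\in Z(S)\leq A$, we have $c_z\in R$ exactly when $z$ centralizes $N$.

If $S$ is abelian, take $A=S$ and $N=N_G(S)$. Then $S$ is the only object, so $R=1$.
\end{proof}

\section{Background on tori in finite groups of Lie type}

\subsection{Notation and hypotheses}

\begin{hypth}\label{hyp}
Let $\bG$ be a simple, simply connected algebraic group defined over $\F_q$, where $q\equiv1\pmod4$, and let $\sigma$ be its Frobenius endomorphism. Let $G=\bG^\sigma/Z$, where $Z$ is a 2-subgroup of $Z(\bG^\sigma)=Z(\bG)^\sigma$. Assume that $G$ has nonabelian Sylow 2-subgroups. If $G=\PSL_2(q)$, assume also that $q=q_1^2$ with $q_1\equiv1\pmod4$.
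\end{hypth}

These hypotheses are justified by the following consequence of the change-of-field theorem.

\begin{prop}[Theorem A in \cite{BMO12}; see Proposition 6.2 in \cite{BMO19}]\label{prop: field}
If $\widetilde G$ is a universal group of Lie type in odd characteristic with nonabelian Sylow $2$-subgroups, then $\widetilde G\sim_2\bG^\sigma$ for some simple, simply connected $\bG$ over a field $\F_q$ with $q\equiv1\pmod4$. Also, $\SL_2(q)\sim_2\SL_2(q')$ whenever $(q-1)_2=(q'-1)_2\geq4$.
\end{prop}

\begin{lem}\label{lem: reduce}
Each quasisimple group of Lie type in odd characteristic with nonabelian Sylow $2$-subgroups has the same $2$-fusion system as a group satisfying Hypotheses \ref{hyp}. For $\PSL_2(q)$ with $q\equiv1\pmod8$, that group can be taken to be of the form $\PSL_2(q_1^2)$.
\end{lem}
\begin{proof}
Central subgroups of odd order do not affect 2-fusion, and the exceptional Schur multipliers in odd characteristic have odd order \cite[Section 6.1]{GLS98}. So we may start from $\widetilde G/Z_1$, with $\widetilde G$ universal and $Z_1$ a central 2-subgroup. An isomorphism of fusion systems as in Proposition \ref{prop: field} carries $Z_1$ to a subgroup $Z$ of a Sylow 2-subgroup of $\bG^\sigma$, each element of which has no other conjugate in that Sylow subgroup. The $Z^*$-theorem \cite{Gla66} says that such elements are central modulo $O_{2'}(\bG^\sigma)$. As $\bG^\sigma$ is quasisimple, $Z$ is central, and $\widetilde G/Z_1\sim_2\bG^\sigma/Z$.

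Finally, if $(q-1)_2=2^k\geq8$ and $q_1=5^{2^{k-3}}$, then $(q_1^2-1)_2=2^k$. So $\PSL_2(q)\sim_2\PSL_2(q_1^2)$.
\end{proof}

\emph{Hypotheses \ref{hyp} are in force until the proof of Theorem \ref{theo: main} at the end of the paper.}

We use standard facts on reductive groups from \cite{Spr98} and \cite{MT11}. In a connected reductive group over $\F_q$, the maximal split tori are conjugate under the group of rational points. Their centralizers are maximal tori, which are called \emph{maximally split}. The connected centralizer of a subgroup of a torus is reductive, and the centralizer of a torus is connected.

\begin{no}\label{not: tori}
The group $G$ acts on $\bG$ by conjugation.
\begin{enumerate}
\item[(A)] Let $\X$ be the set of maximally split tori of $\bG$. For $\bH\leq\bG$, let $\X(\bH)$ be the set of those contained in $\bH$. Call $\bH$ \emph{full} if it is closed, connected, reductive, and $\sigma$-stable, and $\X(\bH)\neq\emptyset$.
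\item[(B)] For $\bT\in\X$, let $A(\bT)\leq G$ be the Sylow 2-subgroup of $\bT^\sigma/Z$.
\item[(C)] When $\bT\in\X$ has been chosen, $\bD$ is its largest split subtorus and $\Sigma$ is the set of roots of $\bD$ in $\bG$. This is an irreducible root system, which is reduced unless $\bG^\sigma=\SU_{2r+1}(q)$. Its Weyl group is $W=N_\bG(\bT)^\sigma/\bT^\sigma$, and its coroots $\beta^\vee$ are cocharacters of $\bD$. For a full subgroup $\bH\geq\bT$, let $\Sigma_\bH\subseteq\Sigma$ be the set of roots of $\bD$ in $\bH$. It is nonempty if $\bH\neq\bT$.
\item[(D)] Fix $i\in\F_q^\times$ of order 4. For a cocharacter $\lambda$ of $\bD$, let $h(\lambda)\in A(\bT)$ be the image of $\lambda(i)$.
\end{enumerate}
\end{no}

Two observations will be used repeatedly. For a full subgroup $\bH\geq\bT$,
\begin{equation}\label{eq: mod4}
\text{if $h(\lambda)$ centralizes $\bH$, then $\langle\beta,\lambda\rangle\equiv0\pmod 4$ for all $\beta\in\Sigma_\bH$.}
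\end{equation}
For $\beta\in\Sigma$ and $w\in W$, the roots $\beta$ and $w\beta$ have the same length, so
\begin{equation}\label{eq: length}
\langle\beta,w\beta^\vee\rangle\in\{0,\pm1\}\quad\text{unless }w\beta=\pm\beta.
\end{equation}

\subsection{Maximally split tori and Sylow 2-subgroups}
The two lemmas of this subsection are known (see \cite[Section 4.10]{GLS98} and \cite[Section 5.1]{Vil25}). We include short proofs.

\begin{lem}\label{lem: odd}
Let $\bH$ be full. Then $\X(\bH)$ is a single $\bH^\sigma$-orbit of odd length, and each split torus of $\bH$ lies in a member of $\X(\bH)$. In particular, each $2$-subgroup of $N_G(\bH)$ fixes a member of $\X(\bH)$.
\end{lem}
\begin{proof}
The members of $\X(\bH)$ are the maximally split tori of $\bH$, so only the parity needs proof. Let $\bT$ be one of them, and let $W_\bH=N_\bH(\bT)/\bT$, with length function $\ell$ defined by a $\sigma$-stable Borel subgroup. Set $f(X)=\sum X^{\ell(w)}$, summed over $w\in W_\bH^\sigma$. The Bruhat decomposition gives $|\bH^\sigma|=q^a|\bT^\sigma|f(q)$ for some $a$, so $|\X(\bH)|=q^af(q)/f(1)$.

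By the product formula for $f$ \cite[Section 2.9]{Car85}, it is a product of cyclotomic polynomials $\Phi_m$ with $m\geq2$. Each $\Phi_m(1)$ is 1 or a prime, and $\Phi_m(q)\equiv\Phi_m(1)\pmod4$. Hence $f(q)_2=f(1)_2$.
\end{proof}

Fix $\bT_0\in\X$, and set $A_0=A(\bT_0)$ and $N=N_G(\bT_0)$. Choose $S\in\syl_2(N)$. By Lemma \ref{lem: odd}, $S\in\syl_2(G)$.

\begin{lem}\label{lem: centric}
The subgroup $A_0$ is centric.
\end{lem}
\begin{proof}
Since $A_0$ is normal in $S$, we have $C_S(A_0)\in\syl_2(C_G(A_0))$. So it suffices to show that $W$ acts faithfully on $A_0$. If $w\in W$ centralizes $A_0$, then \eqref{eq: mod4}, applied to $\bG$ and $w\gamma^\vee-\gamma^\vee$, gives
\[
\langle\beta,w\gamma^\vee\rangle\equiv\langle\beta,\gamma^\vee\rangle\pmod4\qquad\text{for all }\beta,\gamma\in\Sigma.
\]
Taking $\gamma=\beta$ and using \eqref{eq: length}, we get $w\beta=\pm\beta$ for all $\beta$. So $w=\pm1$, as $\Sigma$ is irreducible. If $w=-1$, then all Cartan integers are even and $\Sigma$ has type $A_1$. But then $S/A_0$ has order 2 and centralizes $A_0$, so $S$ is abelian, contrary to hypothesis.
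\end{proof}

From now on, $R$ is the group defined in Lemma \ref{lem: normalize} for $A_0$ and $N$.

\subsection{Subgroups of rank one}\label{sub: rank one}
The groups in Table \ref{table} will need separate attention. Each is $\SU(V)$ or $\Omega(V)$ for a unitary or orthogonal space
\[
V=V_0\perp V_1\perp\dots\perp V_r,
\]
where $V_0\neq0$ is anisotropic and each $V_j$ with $j\geq1$ is spanned by a hyperbolic pair $f_j,f_j'$. We write $I(V_0)$ for the isometry group of $V_0$, acting trivially on $V_0^\perp$. Note that $\Omega_{2n}^-(q)=\POmega_{2n}^-(q)$, since $q\equiv1\pmod4$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|c|l|}
\hline
$G$ & & $K_0$ & $\dim V_0$ & $I(V_0)$\\
\hline
$\SU_{2r+1}(q)$ & $r\geq1$ & $\SU_3(q)$ & 1 & cyclic of order $q+1$\\
$\Omega_{2r+1}(q)$ & $r\geq2$ & $\PSL_2(q)$ & 1 & cyclic of order $2$\\
$\Omega_{2r+2}^-(q)$ & $r\geq2$ & $\PSL_2(q^2)$ & 2 & dihedral of order $2(q+1)$\\
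$\PSL_2(q)=\Omega_4^-(q_1)$ & $r=1$ & $\PSL_2(q_1^2)$ & 2 & dihedral of order $2(q_1+1)$\\
\hline
\end{tabular}
\medskip
\caption{The groups whose natural module has an anisotropic part}\label{table}
\end{table}

We choose the decomposition so that the image of $\bT_0^\sigma$ fixes each of the $2r$ lines $\langle f_j\rangle$ and $\langle f_j'\rangle$. Then $N$ permutes these lines transitively and stabilizes $V_0$. Let $\bL_0\geq\bT_0$ be the Levi subgroup of relative rank one that belongs to the short root attached to $V_1$. The image of $[\bL_0,\bL_0]^\sigma$ in $G$ is $\SU(V_0\perp V_1)$ or $\Omega(V_0\perp V_1)$. This is the group $K_0$ in the table.

\begin{lem}\label{lem: rank one}
Let $\bT\in\X$, and let $\bH>\bT$ be a full subgroup such that all roots in $\Sigma_\bH$ are proportional. Let $K$ be the image of $[\bH,\bH]^\sigma$ in $G$. Then either $K\cong\SL_2(q^m)$ for some $m$, or $G$ is in Table \ref{table} and $\bH$ is $G$-conjugate to $\bL_0$.
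\end{lem}
\begin{proof}
Let $\beta\in\Sigma$ be an indivisible root proportional to those in $\Sigma_\bH$. Then $\bH$ lies in the Levi subgroup $\bL=C_\bG((\ker\beta)^\circ)$. The group $[\bL,\bL]$ is simply connected, and its Dynkin diagram is one $\sigma$-orbit of nodes in that of $\bG$. So it has type $A_2$ or $A_1^m$.

Type $A_2$ occurs only when $G=\SU_{2r+1}(q)$ and $\beta$ is short. As $\bH$ is $\sigma$-stable, either $\bH=\bL$ or $K\cong\SL_2(q)$.

In type $A_1^m$ we have $\bH=\bL$ and $[\bH,\bH]^\sigma\cong\SL_2(q^m)$, with central involution $\beta^\vee(-1)$. So $K\cong\SL_2(q^m)$ unless $\beta^\vee(-1)\in Z$. In that case $\Sigma$ is reduced, since $Z\neq1$, and $\langle\gamma,\beta^\vee\rangle$ is even for all $\gamma\in\Sigma$. Hence $\Sigma$ has type $A_1$, or type $B_r$ with $r\geq2$ and $\beta$ short. So $\bG^\sigma$ is $\SL_2(q)$, $\Spin_{2r+1}(q)$, or $\Spin_{2r+2}^-(q)$, where we identify $\Symp_4$ with $\Spin_5$ and $\SU_4$ with $\Spin_6^-$. These groups have centers of order 2, so $G$ is in the table.

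The conjugacy statement holds because $W$ is transitive on short roots.
\end{proof}

\begin{lem}\label{lem: four}
\leavevmode
\begin{enumerate}
\item[(a)] Let $Y\leq K$, where either $K=\SL_2(q^m)$ and $Y\cong Q_8$, or $K$ is $\PSL_2(q^m)$ or $\SU_3(q)$ and $Y$ is a four-group. Then $Z(Y)\in\syl_2(C_K(Y))$, and $N_K(Y)$ induces an automorphism of order $3$ on $Y$.
\item[(b)] Let $G$ be in Table \ref{table} and set $M=N_G(\bL_0)$. The four-groups $Y\leq K_0$ fall into at most $\dim V_0$ classes under $M$, and $N_M(Y)$ induces $\sym(3)$ on each such $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
A four-group in $\SU_3(q)$ is diagonal in some orthonormal basis. So the four-groups are all conjugate, and each has automizer $\sym(3)$ and a centralizer of order $(q+1)^2$.

The remaining cases follow from Dickson's description of the subgroups of $\PSL_2$ and $\PGL_2$ \cite[II.8]{Hup67}. A four-group in $\PSL_2(q^m)$ is self-centralizing, and its normalizer is alternating or symmetric of degree 4. If $q^m\equiv1\pmod8$, there are two classes, each with automizer $\sym(3)$. Under $\PGL_2(q^m)$ there is always one class, with automizer $\sym(3)$. Finally, when $G=\Omega_{2r+1}(q)$, the group $M$ contains $G\cap(\SO(V_0\perp V_1)\times\SO(V_2))$. This induces $\SO_3(q)=\PGL_2(q)$ on $K_0$, because $\SO(V_2)$ has elements of either spinor norm.
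\end{proof}

\section{Reduction to subgroups of rank one}\label{sec: reduction}

In this section we attach to each nonidentity element of $R$ a full subgroup $\bH$, and show that $\bH$ satisfies the hypothesis of Lemma \ref{lem: rank one}. The type of $\Sigma$ plays no role.

\subsection{The difference of two tori}
Let $\alpha\in R$, let $P\leq G$ be centric, and let $\bT,\bT'\in\X^P$. By transitivity and Sylow's theorem in $N$, there are $g,g'\in G$ such that ${}^g\bT={}^{g'}\bT'=\bT_0$ and ${}^gP,{}^{g'}P\leq S$. By \eqref{eq: u}, there is a unique $d\in Z(P)$ with
\[
\alpha([g'g^{-1}])=[g'dg^{-1}]\colon\ {}^gP\to{}^{g'}P.
\]
Any other choice has the form $ng$, $n'g'$ with $n,n'\in N$. It gives the same $d$, because $\alpha$ fixes $[n]$ and $[n']$. We write $d=d_P(\bT,\bT')$, or $d_P^\alpha(\bT,\bT')$ when $\alpha$ varies.

\begin{lem}\label{lem: d}
Let $P$ be centric and $\bT,\bT',\bT''\in\X^P$.
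\begin{enumerate}
\item[(a)] $d_P(\bT,\bT'')=d_P(\bT,\bT')\,d_P(\bT',\bT'')$.
\item[(b)] $d_Q(\bT,\bT')=d_P(\bT,\bT')$ for each centric $Q\leq P$.
\item[(c)] $d_{{}^xP}({}^x\bT,{}^x\bT')={}^xd_P(\bT,\bT')$ for each $x\in G$.
\item[(d)] The map $\alpha\mapsto d_P^\alpha(\bT,\bT')$ is a homomorphism $R\to Z(P)$. If $\alpha$ lies in the kernel for all $P$, $\bT$, $\bT'$, then $\alpha=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $\alpha$ preserves composition, and (b) is the remark after \eqref{eq: u}. For (c), use $gx^{-1}$ and $g'x^{-1}$ in the definition. The map in (d) is a homomorphism because rigid automorphisms fix $[gdg^{-1}]$. Finally, a morphism $[x]\colon P\to Q$ of $\cl$ is sent to $[xd]$ with $d=d_P(\bT_0,{}^{x^{-1}}\bT_0)$, as one sees by taking $g=1$ and $g'=x$.
\end{proof}

\subsection{Critical pairs}
For $U\leq G$, set $\X_U=\{\bT\in\X\mid U\leq A(\bT)\}$. If this set is nonempty, then $C_\bG(U)^\circ$ is full. The preimage of $U$ lies in its center, and hence in each of its maximal tori. Therefore
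\begin{equation}\label{eq: XU}
\X_U=\X(C_\bG(U)^\circ).
\end{equation}
In particular, $\X_U$ is an $N_G(U)$-orbit of odd length, by Lemma \ref{lem: odd}.

\begin{defn}
Fix $\alpha\in R$. A pair $(U,P)$ of subgroups of $G$ is \emph{active} if $P$ is centric, $P$ normalizes $U$, and $d_P(\bT,\bT')\neq1$ for some $\bT,\bT'\in\X_U^P$. An active pair $(U,P)$ is \emph{critical} if there is no active pair $(U_1,P_1)$ with $U_1>U$, and none with $U_1=U$ and $P_1>P$.
\end{defn}

If $\alpha\neq1$, then some pair $(1,P)$ is active by Lemma \ref{lem: d}(d). So a critical pair exists.

\begin{no}\label{not: critical}
Let $(U,P)$ be critical for $\alpha$. Set $M=N_G(U)$ and $\bH=C_\bG(U)^\circ$. For $\bT_1,\bT_2\in\X_U^P$, write $\bT_1\sim\bT_2$ if $d_P(\bT_1,\bT_2)=1$. By Lemma \ref{lem: d}, this is an equivalence relation whose \emph{classes} are permuted by $N_M(P)$. Fix inequivalent $\bT,\bT'\in\X_U^P$, and set
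\[
A=A(\bT),\qquad A'=A(\bT'),\qquad d=d_P(\bT,\bT')\neq1.
\]
The symbols $\bD$, $\Sigma$, $W$, and $h(\lambda)$ refer to $\bT$.
\end{no}

\begin{lem}\label{lem: critical}
Assume Notation \ref{not: critical}.
\begin{enumerate}
\item[(a)] If $Q$ is centric and $\bT_1,\bT_2\in\X_U^Q$ satisfy $A(\bT_1)\cap A(\bT_2)\neq U$, then $d_Q(\bT_1,\bT_2)=1$. In particular, $A\cap A'=U$.
\item[(b)] $U\leq P$.
\item[(c)] A $2$-subgroup $Q$ of $N_M(P)$ with $Q>P$ stabilizes at most one class.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $(A(\bT_1)\cap A(\bT_2),Q)$ is not active, and (b) holds because $(U,PU)$ is active.

For (c), note first that for each 2-group $Q_1$ with $P<Q_1\leq M$, the set $\X_U^{Q_1}$ is nonempty and lies in a single class. Indeed, $|\X_U|$ is odd and $(U,Q_1)$ is not active. So it suffices to show that each class $\mathcal C$ stabilized by $Q$ meets $\X_U^Q$.

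Pick $\bT_1\in\mathcal C$. Its stabilizer in $M$ has odd index, so $P$ is not a Sylow 2-subgroup of that stabilizer. Hence $\bT_1$ is fixed by a 2-group $Q_1$ with $P<Q_1\leq N_M(P)$. Let $Q_2\geq Q_1$ be a Sylow 2-subgroup of the stabilizer of $\mathcal C$ in $N_M(P)$. Then
\[
\emptyset\neq\X_U^{Q_2}\subseteq\X_U^{Q_1}\subseteq\mathcal C.
\]
Since $Q$ is conjugate into $Q_2$ within the stabilizer of $\mathcal C$, it too fixes a member of $\mathcal C$.
\end{proof}

\begin{lem}\label{lem: st}
There are $s\in A$ and $t\in A'$ such that $sU$ and $tU$ are involutions of $M/U$ centralized by $P$. Any such $s$ and $t$ lie in $P$, and $P$ is a Sylow $2$-subgroup of
\[
C=\{x\in M\mid x\text{ centralizes }sU\text{ and }tU\}.
\]
\end{lem}
\begin{proof}
As $\bH\neq\bT$, there is a root $\beta\in\Sigma_\bH$, and $h(\beta^\vee)\notin U$ by \eqref{eq: mod4}. So the 2-group $A/U$ is nontrivial, and $P$ fixes one of its involutions. The same applies to $A'/U$.

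Both $s$ and $t$ normalize $P$, since $U\leq P$. We claim that ${}^s\bT'\sim\bT'$. If $t\in P$, then $[s,t]\in U$, so $t\in A'\cap{}^sA'$ and the claim follows from Lemma \ref{lem: critical}(a). Suppose $t\notin P$. Since $s$ fixes $\bT$,
\[
d_P(\bT',{}^s\bT')=d_P(\bT',\bT)\,d_P({}^s\bT,{}^s\bT')=d^{-1}\cdot{}^sd\in U.
\]
Now $t$ centralizes $U$ and fixes $\bT'$, so $d_P(\bT',{}^{ts}\bT')=d_P(\bT',{}^s\bT')$. Thus $P\langle t\rangle$ stabilizes the class of ${}^s\bT'$ as well as that of $\bT'$, and the claim follows from Lemma \ref{lem: critical}(c).

By the claim, $P\langle s\rangle$ stabilizes the distinct classes of $\bT$ and $\bT'$. So $s\in P$ by Lemma \ref{lem: critical}(c), and by symmetry $t\in P$.

If $x\in N_C(P)$, then $s\in A\cap{}^xA$ and $t\in A'\cap{}^xA'$. So $x$ stabilizes the classes of $\bT$ and $\bT'$, by Lemma \ref{lem: critical}(a). By Lemma \ref{lem: critical}(c), $P$ is a Sylow 2-subgroup of $N_C(P)$, and hence of $C$.
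\end{proof}

\subsection{The rank of a critical pair}

\begin{theo}\label{theo: rank}
Assume Notation \ref{not: critical}. Then all roots in $\Sigma_\bH$ are proportional.
\end{theo}
\begin{proof}
Take $s$, $t$, and $C$ as in Lemma \ref{lem: st}. Set $B=A\cap P$ and $B'=A'\cap P$, and let $Q=C_P(B'/U)$. Then $Q$ is normal in $P$ and contains $B'$ and $s$, so $C_G(Q)\leq C$. Hence $P\in\syl_2(C_G(Q)P)$, and so $C_P(Q)\in\syl_2(C_G(Q))$. Since $C_P(Q)\leq C_P(B')\leq Q$, the subgroup $Q$ is centric.

\smallskip
\noindent\textbf{Step 1.} \emph{If $x\in B'$ and $xU$ is an involution, then $x$ sends every root in $\Sigma_\bH$ to its negative.}

The element $x$ normalizes $\bT$, and its image $w\in W$ satisfies $w^2=1$ because $x^2\in A$. Suppose $w\beta\neq-\beta$ for some $\beta\in\Sigma_\bH$. Set $\lambda=\beta^\vee$ if $w\beta=\beta$, and $\lambda=\beta^\vee+w\beta^\vee$ otherwise. Then $w\lambda=\lambda$, so $\lambda$ is a cocharacter of the split torus $\bD_1=C_\bD(x)^\circ$. By \eqref{eq: length}, $\langle\beta,\lambda\rangle\in\{1,2,3\}$, so $h(\lambda)\notin U$ by \eqref{eq: mod4}.

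We construct a torus that links $\bT$ to $\bT'$. Let $U_1=\langle U,x\rangle\leq A'$. The full subgroup $\bH_1=C_\bG(U_1)^\circ$ contains $\bD_1$. By Lemma \ref{lem: odd}, $\bD_1$ lies in a member of $\X(\bH_1)$, so $\bH_2=C_{\bH_1}(\bD_1)$ is also full. The group $Q$ normalizes $U_1$ and $\bD$, hence also $\bD_1=C_\bD(U_1)^\circ$ and $\bH_2$. So $Q$ fixes some $\bT''\in\X(\bH_2)$.

The torus $\bT''$ contains the central torus $\bD_1$ of $\bH_2$, so $h(\lambda)\in A\cap A(\bT'')$. By \eqref{eq: XU}, $\bT''\in\X_{U_1}$, so $x\in A'\cap A(\bT'')$. Neither $h(\lambda)$ nor $x$ lies in $U$. Lemma \ref{lem: critical}(a) now gives the contradiction
\[
d=d_Q(\bT,\bT')=d_Q(\bT,\bT'')\,d_Q(\bT'',\bT')=1.
\]

\smallskip
\noindent\textbf{Step 2.} \emph{The centralizer of $tU$ in $A/U$ is cyclic.}

If the abelian group $B'/U$ had two involutions, their product would be an involution fixing $\Sigma_\bH$ pointwise, contrary to Step 1. So $B'/U$ is cyclic. Exchanging $\bT$ and $\bT'$, we see that $B/U$ is cyclic. The centralizer in question is $(A\cap C)/U$. Since $A\cap C$ is a 2-subgroup of $C$ normalized by the Sylow subgroup $P$, it lies in $A\cap P=B$.

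\smallskip
\noindent\textbf{Step 3.} Let $\beta,\gamma\in\Sigma_\bH$. By Step 1, $t$ inverts the group $J=\langle h(\beta^\vee),h(\gamma^\vee)\rangle U/U$, so it centralizes the involutions of $J$. By Step 2, $J$ is a cyclic 2-group, and is therefore generated by one of its two given generators. We may thus assume that $h(\gamma^\vee-k\beta^\vee)\in U$ for some integer $k$. By \eqref{eq: mod4},
\[
\langle\beta,\gamma^\vee\rangle\equiv2k\qquad\text{and}\qquad k\langle\gamma,\beta^\vee\rangle\equiv2\pmod4.
\]
So $\beta$ and $\gamma$ are not orthogonal, and $\langle\beta,\gamma^\vee\rangle\langle\gamma,\beta^\vee\rangle$ is divisible by 4. This product is $4\cos^2\theta$, where $\theta$ is the angle between the roots. Hence they are proportional.
\end{proof}

\section{The kernel of \texorpdfstring{$\mu_\cl$}{mu} for the finite groups of Lie type}\label{sec: kernel}

\subsection{Injectivity for most groups}
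We now describe the critical pairs completely. In Notation \ref{not: critical}, let $K$ be the image of $[\bH,\bH]^\sigma$ in $G$. It is normal in $M$ and centralizes $U$. By Theorem \ref{theo: rank} and Lemma \ref{lem: rank one}, $K$ is $\SL_2(q^m)$, $\PSL_2(q^m)$, or $\SU_3(q)$.

For $\bT_1\in\X_U$, the group $A(\bT_1)\cap K$ is the Sylow 2-subgroup of a Cartan subgroup of $K$. It is cyclic of order $(q^m-1)_2$, $\frac12(q^m-1)_2$, or $(q^2-1)_2$, respectively. Let $s(\bT_1)$ be an element of this group, of order 4 in the first case and of order 2 in the others.

\begin{theo}\label{theo: critical}
Let $(U,P)$ be critical for some $\alpha\in R$. Then the following hold.
\begin{enumerate}
\item[(a)] $G$ is in Table \ref{table}, $\bH$ is $G$-conjugate to $\bL_0$, and $U$ is the image of $O_2(Z(\bH)^\sigma)$.
\item[(b)] $Y=P\cap K$ is a four-group and $P\in\syl_2(C_M(Y))$.
\item[(c)] $d_P(\bT_1,\bT_2)=s(\bT_1)s(\bT_2)$ for all $\bT_1,\bT_2\in\X_U^P$.
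\end{enumerate}
In particular, if $G$ is not in Table \ref{table}, then $R=1$ and $\mu_\cl$ is injective.
\end{theo}
\begin{proof}
Set $s=s(\bT)$ and $t=s(\bT')$. These elements are not central in $K$, so they lie outside $U$, while $s^2=t^2\in A\cap A'=U$. As $P$ normalizes $\langle s\rangle$ and $\langle t\rangle$, Lemma \ref{lem: st} applies to them. So $s,t\in P$, and the distinct groups $\langle s\rangle$ and $\langle t\rangle$ normalize each other. Thus $Y=\langle s,t\rangle$ is quaternion of order 8 if $K\cong\SL_2(q^m)$, and is a four-group otherwise.

Let $\Gamma=N_K(Y)P$. By Lemma \ref{lem: st}, $P$ is a Sylow 2-subgroup of the kernel of the action of $\Gamma$ on the four-group $YU/U$. By the Frattini argument and Lemma \ref{lem: four}(a), some $y\in N_K(Y)\cap N_G(P)$ permutes the involutions of $YU/U$ cyclically. Replacing $y$ by a power, we may assume that $y$ has odd order and ${}^ys\in tU$. Then ${}^y\bT\sim\bT'$ by Lemma \ref{lem: critical}(a), so $d=d_P(\bT,{}^y\bT)$.

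By Lemma \ref{lem: d}, the map $x\mapsto d_P(\bT,{}^x\bT)$ is a 1-cocycle $\langle y\rangle\to Z(P)$. It is a coboundary because $y$ has odd order, so $d\in[Z(P),y]$. Also $[Z(P),y]\leq Z(P)\cap K\leq Z(Y)$, by Lemma \ref{lem: four}(a). By coprime action,
\[
1\neq d\in[Z(P),y]=[Z(P),y,y]\leq[Z(Y),y].
\]
Hence $Y$ is not quaternion, and $d\in Y$.

So $K\not\cong\SL_2(q^m)$, and Lemma \ref{lem: rank one} gives the first two claims in (a). The image of $O_2(Z(\bH)^\sigma)$ contains $U$ and lies in $A\cap A'=U$. This proves (a), and shows that $M=N_G(\bH)$.

The group $P$ centralizes the involutions $s$ and $t$. So $P\cap K=Y$ by Lemma \ref{lem: four}(a), and $P\in\syl_2(C_M(Y))$ by Lemma \ref{lem: st}. This proves (b).

By Lemma \ref{lem: four}(b) and the Frattini argument, $N_M(P)$ induces $\sym(3)$ on $Y$. For $\bT_1\in\X_U^P$, the involution $s(\bT_1)$ centralizes the centric subgroup $P$, so it lies in $P\cap K=Y$. By Lemma \ref{lem: critical}(a), the class of $\bT_1$ depends only on $s(\bT_1)$. An element of $N_M(P)$ that exchanges $s$ and $t$ therefore sends $d$ to $d_P(\bT',\bT)=d^{-1}=d$. Hence $d=st$. Conjugating by $N_M(P)$ gives (c) whenever $s(\bT_1)\neq s(\bT_2)$, and otherwise both sides of (c) are trivial.

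The last statement follows because every nonidentity element of $R$ has a critical pair.
\end{proof}

\subsection{The groups with an anisotropic part}

\begin{theo}\label{theo: table}
If $G$ is in Table \ref{table}, then $\ker(\mu_\cl)$ has order $2^{\dim V_0-1}$.
\end{theo}
\begin{proof}
\textbf{Step 1.} \emph{$|R|\leq2^{\dim V_0}$.}

We may assume $R\neq1$. By Theorem \ref{theo: critical}(a), the first components of all critical pairs, for all $\alpha\in R$, are conjugate to one subgroup $U$ with $C_\bG(U)^\circ=\bL_0$. Set $M=N_G(U)=N_G(\bL_0)$. Let $Y_j$ run through representatives of the $M$-classes of four-groups in $K_0$. There are at most $\dim V_0$ of these, by Lemma \ref{lem: four}(b). Choose $P_j\in\syl_2(C_M(Y_j))$. Then $P_j\geq UY_j$, so $C_G(P_j)\leq C_M(Y_j)$ and $P_j$ is centric.

Let $\rho_j(\alpha)$ be the function $d_{P_j}^\alpha$ on pairs of members of $\X_U^{P_j}$. By Lemma \ref{lem: d}(d), $\rho_j$ is a homomorphism from $R$ to a group of functions. If $\alpha\neq1$, then a critical pair for $\alpha$ is conjugate to some $(U,P_j)$, by Theorem \ref{theo: critical}(b). So the kernels of the $\rho_j$ intersect trivially.

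Suppose $\rho_j(\alpha)\neq1$, so that $(U,P_j)$ is active for $\alpha$. No critical pair has first component larger than $U$, so there is a critical pair $(U,P)$ with $P\geq P_j$. By Theorem \ref{theo: critical}(b), $P$ centralizes $P\cap K_0\geq Y_j$, and hence $P=P_j$. Thus $\rho_j(\alpha)$ is the function in Theorem \ref{theo: critical}(c), which does not depend on $\alpha$. So each $\rho_j$ has image of order at most 2.

\smallskip
\noindent\textbf{Step 2.} \emph{Let $E\in\syl_2(I(V_0))$ contain the group induced by $S$ on $V_0$. Then $e\mapsto c_e$ is an isomorphism $E\to R$.}

For an anisotropic vector $v$, let $\tau_v$ be the isometry that negates $v$ and fixes $v^\perp$. By the last column of Table \ref{table}, $E$ has order $2^{\dim V_0}$ and is generated by the $\tau_v$ for $v$ in some orthogonal basis of $V_0$. In particular $E$ is abelian, so it centralizes $S$, and $c_e$ is rigid for each $e\in E$.

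Let $[n]\colon P\to Q$ be a morphism with $n\in N$. The element $n^{-1}ene^{-1}$ of $G$ centralizes $P$. It lies in the derived subgroup of $I(V_0)$, which has odd order. So $c_e$ fixes $[n]$, and $c_e\in R$.

By Step 1, it remains to show that $c_e\neq1$ when $e\neq1$. Choose $v$ in the above basis of $V_0$ with $ev=-v$, and set $a=(v,v)$. Let $\zeta$ be a scalar with $\zeta^2=-1$ in the orthogonal case and $\zeta^{q+1}=-1$ in the unitary case. The vectors $f_j+\frac a2f_j'$ and $\zeta(f_j-\frac a2f_j')$ all have norm $a$. Call them $v_1,\dots,v_{2r}$. They extend the basis of $V_0$ to an orthogonal basis of $V$.

Let $P$ consist of the elements of $G$ that are diagonal in this basis with entries $\pm1$. It contains the product of any two of $\tau_v,\tau_{v_1},\dots,\tau_{v_{2r}}$. As $2r+1\geq3$, distinct basis vectors afford distinct characters of $P$. So $C_G(P)$ consists of diagonal isometries, and its 2-elements lie in $P$. Thus $P$ is centric. Both $P$ and $S$ lie in $C_G(E)$, so after moving the basis by an element of $C_G(E)$ we may assume $P\leq S$.

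Let $y$ be the isometry $v\mapsto v_1\mapsto v_2\mapsto v$ that fixes the other basis vectors. It has order 3 and determinant 1, so $y\in N_G(P)$. In $\aut_\cl(P)$ we have $c_e([y])=[y\,\tau_v\tau_{v_2}]\neq[y]$.

\smallskip
\noindent\textbf{Step 3.} \emph{The inner automorphisms in $R$ are $1$ and $c_{e_0}$, where $e_0\in E$ acts as $-1$ on $V_0$.}

We use Lemma \ref{lem: normalize}. The element $-e_0=\tau_{v_1}\cdots\tau_{v_{2r}}$ lies in $G$ and centralizes $N$. So it lies in $Z(S)$, and $c_{e_0}$ is inner. Conversely, let $z\in C_{A_0}(N)$. It fixes each of the lines $\langle f_j\rangle$ and $\langle f_j'\rangle$, which $N$ permutes transitively. So it acts on $V_0^\perp$ as a scalar, which must be $\pm1$. On $V_0$ it then acts as an element of $E$ of determinant 1, hence as $\pm1$. Thus $z\in\pm\langle e_0\rangle$.

It follows that $\ker(\mu_\cl)\cong E/\langle e_0\rangle$, which has order $2^{\dim V_0-1}$.
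\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{theo: main}]
By Proposition \ref{prop: invariant}, we may replace the given group by any group with the same 2-fusion system. The groups in (2) form the third row of Table \ref{table}. By Lemma \ref{lem: reduce}, each group in (1) has the fusion system of a group in the fourth row. So $|\ker(\mu_\cl)|=2$ in both cases, by Theorem \ref{theo: table}.

Conversely, suppose $\ker(\mu_\cl)\neq1$. By Lemma \ref{lem: normalize}, the Sylow 2-subgroups are nonabelian. By Lemma \ref{lem: reduce}, $\f$ is then the fusion system of a group $G$ satisfying Hypotheses \ref{hyp}. By Theorems \ref{theo: critical} and \ref{theo: table}, $G$ is in Table \ref{table} and $\dim V_0=2$. So $G$ is one of the groups in (1) or (2).
\end{proof}

\end{document}
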